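\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}

\title{A short construction of complete $\omega$-powers\\ of one-counter languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\ufootnote#1{\let\savedthfn\thefootnote\let\thefootnote\relax
\footnote{#1}\let\thefootnote\savedthfn\addtocounter{footnote}{-1}}

\newcommand{\om}{\omega}
\newcommand{\Si}{\Sigma}
\newcommand{\bS}{{\bf\Sigma}^0}
\newcommand{\bP}{{\bf\Pi}^0}
\newcommand{\bG}{{\bf\Gamma}}
\newcommand{\zero}{{\bf 0}}
\newcommand{\one}{{\bf 1}}
\newcommand{\proo}{\noindent{\bf Proof.} }
\newcommand{\ep}{\hfill$\square$\medskip}
\newcommand{\ec}{\hfill$\diamond$\medskip}

\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\maketitle

\ufootnote{{\it 2020 Mathematics Subject Classification.}~Primary: 03E15, Secondary: 68Q45, 54H05}
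\ufootnote{{\it Keywords and phrases.}~Borel class, complete set, counter machine, one-counter automaton, $\omega$-power}

\noindent{\bf Abstract.} We give a short proof of a theorem of Finkel and Lecomte: for each $n\geq 1$, one can effectively construct one-counter languages whose $\om$-powers are respectively $\bP_n$-complete and $\bS_n$-complete. A single construction covers all these classes except $\bP_1$, $\bS_1$ and $\bS_2$, which are treated by hand. It also applies to the Borel classes of any recursive rank.

\section{Introduction}\indent

This paper is about the Borel complexity of the $\om$-powers of one-counter languages. Let $\Si$ be a finite alphabet, and $L$ be a finitary language over $\Si$, i.e., a set of finite words. The $\om$-{\bf power} of $L$ is the set of infinite words
$$L^\infty:=\{w_0w_1\ldots\in\Si^\om\mid\forall i\in\om~~w_i\in L\}.$$
The regular and the context-free $\om$-languages are built from such sets. The problem of locating them in the topological hierarchies of $\Si^\om$ goes back to Niwinski, Simonnet and Staiger (see \cite{Sta97,FLsurvey}).\medskip

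Every $\om$-power is analytic, and Finkel found a one-counter language whose $\om$-power is not Borel \cite{Fin03}. On the Borel side, he obtained $\bP_n$-complete $\om$-powers of context-free languages for all $n\geq 1$ \cite{Fin01}. Finkel and Lecomte showed in \cite{FL09} that each class $\bS_\xi$ or $\bP_\xi$ has a complete $\om$-power, and that the language can be taken recursive when $\xi$ is. For the finite ranks, they later reduced the machine to a single counter.

\begin{thm}[Finkel and Lecomte \cite{FL20}]\label{main} Fix an integer $n\geq 1$.\smallskip

(a) Some one-counter language $P_n$ has a $\bP_n$-complete $\om$-power.\smallskip

(b) Some one-counter language $S_n$ has a $\bS_n$-complete $\om$-power.\smallskip

Moreover, one-counter automata accepting $P_n$ and $S_n$ can be computed from $n$.
\end{thm}

The proof in \cite{FL20} climbs the hierarchy level by level. Duparc's exponentiation of sets \cite{Dup01} raises the rank by one, at the price of a second counter. An arithmetic coding then merges the two counters, and this coding has to be shown to preserve the complexity of the $\om$-power. A further construction leads from $\bP_n$ to $\bS_{n+1}$. The recent extension to some difference classes \cite{DFL26} also goes through exponentiation.\medskip

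The proof given here uses none of these steps. A counter machine guesses a sequence $\alpha\in 2^\om$ bit by bit, and lists the edges of a graph depending on $\alpha$. The words of our language are finite sequences of configurations of this machine, so the one-counter automaton reads the computation and does not have to simulate it. It compares just two integers, to check either that some step is wrong, or that the word begins and ends with the same vertex. Cutting a correct computation into such words amounts to following an infinite path in the graph, while an incorrect one can always be cut. It remains to find graphs in which the existence of an infinite path has the desired complexity, and they come straight from the definition of the Borel classes. Apart from elementary facts, the only result that we quote is that counter machines compute the recursive functions.\medskip

Several ingredients are borrowed. From \cite{FL09,FL20} we take the idea of coding a countable transition system in an $\om$-power, and the form $\mu\cup\pi$ of the language, where $\mu$ absorbs the badly formed words. Recognizing incorrect computations with a weak automaton is a classical device \cite{Har67,BB74}. Finkel \cite{Fin06} used the universality of counter machines, and the acceptance of all badly coded inputs, in his study of B\"uchi one-counter automata. Our graphs are a version of the usual proof that Borel sets are analytic. What shortens the argument is the way in which these are combined, and two properties of the graphs: the complexity is under control from {\it every} vertex, and there is a loop, thanks to which a single error is enough for acceptance.\medskip

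Sections 2 and 3 contain what we need about automata and topology. The graphs are built in Section 4. Section 5 gives the main construction and Theorem \ref{main}.(a), and Section 6 gives Theorem \ref{main}.(b).\medskip

Whether the same holds for the infinite recursive ranks is left open in \cite{FL20} and in \cite[Section 6]{FLsurvey}, and we know of no earlier answer. In Section 7, which is not needed for Theorem \ref{main}, we see that our proof gives a positive one.

\section{Automata}\indent

We write $\Si^{<\om}$ for the set of finite words over $\Si$, $\lambda$ for the empty word, $|w|$ for the length of $w$, and $w|i$ for its prefix of length $i$. We set $2:=\{\zero,\one\}$.\medskip

A {\bf one-counter automaton} is a non-deterministic pushdown automaton having a single stack symbol besides the bottom symbol. In other words, it is a finite automaton with a counter that it can increase, decrease and compare with zero. It accepts finite words, by final states. The languages accepted in this way are the {\bf one-counter languages}. They include the regular languages, and are effectively closed under finite unions and under intersection with regular languages. We also need machines with several counters and no input.

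\begin{defi}
A $k$-{\bf counter machine} consists of a finite set $Q$ of states and of arrows between states, with at most one arrow from $q$ to $q'$ for each $(q,q')\in Q^2$. Each arrow carries one of the following instructions, where $1\leq j\leq k$: add $1$ to counter $j$, subtract $1$ from counter $j$, check that counter $j$ is zero, do nothing.\smallskip

A {\bf configuration} is a tuple $c=(q,c_1,\ldots,c_k)\in Q\times\om^k$. We write $c\vdash c'$ if there is an arrow from the state of $c$ to that of $c'$ whose instruction can be executed on the counters of $c$ and yields those of $c'$. An {\bf error} in a finite or infinite sequence $c^0,c^1,\ldots$ of configurations is a pair of consecutive terms such that $c^i\not\vdash c^{i+1}$. A sequence with no error is a {\bf computation}.
\end{defi}

Forbidding parallel arrows is harmless, since an arrow can be subdivided using ``do nothing''. The next result is the classical universality of counter machines. It is usually stated for functions into $\om$; for three outputs, run three programs on copies of the input.

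\begin{thm}[Minsky \cite{Min67}, Shepherdson and Sturgis \cite{SS63}]\label{minsky}
From an algorithm computing a total function $f:\om\to\om^3$, one can construct a counter machine with a starting state $p$, and a halting state that no arrow leaves, having the following property. For each $m\in\om$, there is exactly one maximal computation starting from $(p,m,0,\ldots,0)$, and it ends in the halting state with $f(m)$ in the first three counters.
\end{thm}

\noindent{\bf Notation.} Given a $k$-counter machine, we identify the configuration $(q,c_1,\ldots,c_k)$ with the word $q\,a_1^{c_1}\ldots a_k^{c_k}$ over the alphabet $\Si:=Q\cup\{a_1,\ldots,a_k\}$, and a sequence of configurations with the concatenation of its terms. The terms are recovered by cutting before each letter of $Q$.

\begin{lem}\label{error}
The finite sequences of configurations containing an error form a one-counter language, and an automaton for it can be constructed from the machine.
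\end{lem}

\proo Being a sequence of configurations is a regular condition. The automaton guesses two consecutive terms $c,c'$, their states $q,q'$, and a reason why $c\not\vdash c'$. It may be that there is no arrow from $q$ to $q'$, or that this arrow checks a counter which is not zero in $c$. The finite control can verify this. The only other possibility is that $c'_j\neq c_j+d$ for some $j$, where $d\in\{-1,0,1\}$ is the change that the arrow prescribes for counter $j$ (this covers a subtraction from zero). The automaton verifies it by counting up on the letters $a_j$ of $c$ and down on those of $c'$, the finite control taking care of $d$.\ep

\section{Topology}\indent

The facts in this section can be found in \cite[Sections 22 and 23]{Kec95}. The space $\Si^\om$ has the product of the discrete topologies. In a subspace $X$ of $\Si^\om$, the $\bS_1$ sets are the open sets, the $\bP_\xi$ sets are the complements of the $\bS_\xi$ sets, and, for a countable ordinal $\xi\geq 2$, the $\bS_\xi$ sets are the countable unions of sets in $\bigcup_{1\leq\eta<\xi}\bP_\eta$. Each open set is a countable union of clopen sets, and $\bS_\eta\cup\bP_\eta\subseteq\bS_\xi\cap\bP_\xi$ if $\eta<\xi$.\medskip

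In the sequel, $\bG$ is one of the classes $\bS_\xi$, $\bP_\xi$. Finite unions, finite intersections and continuous preimages of $\bG$ sets are in $\bG$, and the $\bG$ subsets of $X$ are the traces on $X$ of the $\bG$ subsets of $\Si^\om$. If $(O_v)_{v\in\om}$ is a partition of $X$ into clopen sets and each $D_v$ is a $\bG$ subset of $X$, then so is
\begin{equation}\label{glue}
\bigcup_{v\in\om}~(O_v\cap D_v)=\bigcap_{v\in\om}~\big((X\setminus O_v)\cup D_v\big).
\end{equation}

A $\bG$ subset $C$ of $\Si^\om$ is $\bG$-{\bf complete} if every $\bG$ subset of a space $Y^\om$, with $Y$ finite, is the preimage of $C$ under a continuous map. In $2^\om$, singletons are $\bP_1$-complete, their complements are $\bS_1$-complete, and the set of sequences with finitely many $\one$'s is $\bS_2$-complete.

\section{Borel sets and infinite paths}

\begin{defi}
A {\bf system of graphs} is a recursive relation $u\to_s v$, where $u,v\in\om$ and $s\in 2^{<\om}$, which remains true when $s$ is extended, and such that $0\to_\lambda 0$. For $\alpha\in 2^\om$, we say that $(u,v)$ is an $\alpha$-{\bf edge} if $u\to_{\alpha|i}v$ for some $i$. We set
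$$B_v:=\{\alpha\in 2^\om\mid\mbox{there is an infinite path of $\alpha$-edges starting from }v\},$$
where a path may repeat vertices. The system is a $\bG$-{\bf system} if every $B_v$ is in $\bG$ and some $B_v$ is $\bG$-complete.
\end{defi}

\begin{prop}\label{system}
Let $n\geq 1$, and $\bG$ be $\bS_n$ or $\bP_n$. Then there is a $\bG$-system, and an algorithm deciding it can be computed from $n$.
\end{prop}

\proo Let $T$ be the tree of sequences of natural numbers of length at most $n$. Its leaves are the sequences of length $n$. Any other node $t$ has the children $ti$, $i\in\om$, and is declared to be a $\cup$-node or a $\cap$-node: the two types alternate along the branches, and the root $\lambda$ is a $\cup$-node exactly when $\bG=\bS_n$. Fix a recursive injection $t\mapsto\langle t\rangle$ of $T$ into $\om$, and set
$$A_t:=\left\{\begin{array}{ll}
\{\alpha\in 2^\om\mid\alpha(\langle t\rangle)=\one\} & \mbox{if $t$ is a leaf,}\\[2pt]
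\bigcup_{i\in\om}A_{ti} & \mbox{if $t$ is a $\cup$-node,}\\[2pt]
\bigcap_{i\in\om}A_{ti} & \mbox{if $t$ is a $\cap$-node.}
\end{array}\right.$$
In these three cases $A_t$ is respectively clopen, $\bS_{n-|t|}$ and $\bP_{n-|t|}$. So every $A_t$ is in $\bG$.\medskip

The set $A_\lambda$ is $\bG$-complete. Indeed, let $E$ be a $\bG$ subset of $Y^\om$. Unfolding the definition of $\bG$ gives sets $(E_t)_{t\in T}$, with $E_\lambda=E$, which are clopen at the leaves and satisfy the same equations as the $A_t$'s at the other nodes. Define $f:Y^\om\to 2^\om$ by letting $f(y)(m)=\one$ exactly when $m=\langle t\rangle$ for a leaf $t$ with $y\in E_t$. Then $f$ is continuous, and $E_t=f^{-1}(A_t)$ holds at the leaves, hence at all nodes.\medskip

The vertices of our graphs are the finite subsets of $T$, recursively identified with the natural numbers in such a way that $\emptyset$ is $0$. We put $F\to_s G$ if $F\subseteq G$ and, for each $t\in F$,
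\begin{itemize}
\item[-] if $t$ is a leaf, then $\langle t\rangle<|s|$ and $s(\langle t\rangle)=\one$,
\item[-] if $t$ is a $\cup$-node, then $ti\in G$ for some $i$,
\item[-] if $t$ is a $\cap$-node, then $ti\in G$ for all $i\leq\mbox{Card}(F)$.
\end{itemize}
This is a system of graphs. It is enough to check that $B_F=\bigcap_{t\in F}A_t$, since then every $B_F$ is in $\bG$ and $B_{\{\lambda\}}=A_\lambda$. Fix $\alpha$, and call a node $t$ {\it true} if $\alpha\in A_t$.\medskip

If all the nodes of $F$ are true, then adding finitely many true children gives a set $G$ of true nodes such that $(F,G)$ is an $\alpha$-edge. Repeating this, we get an infinite path from $F$.\medskip

Conversely, let $F=F_0\subseteq F_1\subseteq\ldots$ be an infinite path of $\alpha$-edges, and $U:=\bigcup_jF_j$. The leaves in $U$ are true, and each $\cup$-node in $U$ has a child in $U$. If a $\cap$-node belongs to some $F_j$, then the cardinalities increase strictly from $F_j$ on, so all its children are in $U$. By induction from the leaves, all the nodes of $U$ are true.\ep

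\section{$\bP_n$-complete $\om$-powers}\indent

We come to the main construction. It will serve for both parts of Theorem \ref{main}.

\begin{prop}\label{power}
Assume that $\bP_2\subseteq\bG$. From a $\bG$-system, one can effectively construct a one-counter automaton accepting a language $L$ such that $L^\infty$ is $\bG$-complete.
\end{prop}

\proo Fix a recursive sequence of elements of $\om^2$ in which each pair occurs infinitely often. For $s\in 2^{<\om}$, let $(u,v)$ be its term of index $|s|$. We set $e(s):=(u,v)$ if $u\to_s v$, and $e(s):=(0,0)$ otherwise. The map $e$ is recursive and, for each $\alpha\in 2^\om$,
\begin{equation}\label{list}
\mbox{each $e(\alpha|i)$ is an $\alpha$-edge, and each $\alpha$-edge is $e(\alpha|i)$ for infinitely many $i$.}
\end{equation}

We recursively identify $2^{<\om}$ with $\om$, so that a counter can hold a binary word. For $b\in 2$, Theorem \ref{minsky} gives a machine $\mathcal{M}_b$ computing $s\mapsto\big(sb,e(sb)\big)\in\om^3$. We may assume that these two machines have disjoint sets of states and the same number $k$ of counters. We combine them into a machine $\mathcal{M}$ which, from a new state $q_0$,
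\begin{itemize}
\item[-] empties the counters $2,\ldots,k$ one after the other,
\item[-] chooses $b\in 2$ non-deterministically and runs $\mathcal{M}_b$,
\item[-] returns from the halting state of $\mathcal{M}_b$ to $q_0$, by an arrow which does nothing.
\end{itemize}
No other arrow enters $q_0$. Let $R$ be the regular language of all the sequences $c^0\ldots c^l$ of configurations of $\mathcal{M}$ such that $l\geq 1$ and the state of $c^0$ is $q_0$. We set $L:=\mu\cup\pi$, where
$$\mu:=\{w\in R\mid w\mbox{ contains an error}\},\qquad
\pi:=\{c^0\ldots c^l\in R\mid c^0_3=c^l_2\}.$$
A one-counter automaton accepts $\pi$ by counting up on the letters $a_3$ of the first configuration, and down on the letters $a_2$ of the one that it guesses to be the last. With Lemma \ref{error}, this effectively gives a one-counter automaton for $L$.\medskip

Note that $L^\infty\subseteq R^\infty$. An infinite word is in $R^\infty$ exactly when it starts with $q_0$, contains $q_0$ infinitely often, and has no factor $a_ja_i$ with $i<j$. So $R^\infty$ is $\bP_2$. Let $K$ be the set of the elements of $R^\infty$ with no error. As an error shows on a finite prefix, $K$ is closed in $R^\infty$. Thus $K$ and $R^\infty\setminus K$ are both $\bP_2$.\medskip

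Let $\gamma\in K$. Cutting before each $q_0$, we write $\gamma=r_0r_1\ldots$ with $r_i\in R$. Let $(s_i,u_i,v_i)$ be the first three counters of the first configuration of $r_i$. Whatever the initial values of the counters are, the definition of $\mathcal{M}$ shows that, for each $i\geq 1$, the word $s_i$ extends $s_{i-1}$ by one bit, $(u_i,v_i)=e(s_i)$, and the last configuration of $r_{i-1}$ has the same counters as the first one of $r_i$. Hence, for $i<j$,
\begin{equation}\label{cut}
r_i\ldots r_{j-1}\in\pi~\Leftrightarrow~v_i=u_j.
\end{equation}
We denote by $\alpha_\gamma\in 2^\om$ the common extension of the $s_i$'s, and set $v_\gamma:=v_0$. Both depend continuously on $\gamma\in K$.\medskip

\noindent{\bf Claim 1.} {\it Let $\gamma\in K$. Then $\gamma\in L^\infty$ if and only if $\alpha_\gamma\in B_{v_\gamma}$.}\medskip

Indeed, the words of $L$ start with $q_0$, so a decomposition of $\gamma$ into words of $L$ can only cut between the $r_i$'s. None of its pieces is in $\mu$. By (\ref{cut}), $\gamma\in L^\infty$ if and only if there are $0=i_0<i_1<\ldots$ with $v_{i_m}=u_{i_{m+1}}$ for each $m$. In this case $(v_{i_m})_{m\in\om}$ is a path of $\alpha_\gamma$-edges starting from $v_0$, by (\ref{list}). Conversely, given such a path, we can choose $i_1,i_2,\ldots$ successively, since each of its edges is $(u_i,v_i)$ for infinitely many $i$.\ec

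\noindent{\bf Claim 2.} {\it Let $\gamma\in R^\infty\setminus K$. Then $\gamma\in L^\infty$.}\medskip

Indeed, if $\gamma$ has infinitely many errors, then we cut it before occurrences of $q_0$ which are so far apart that each piece contains an error, and $\gamma\in\mu^\infty$. Otherwise, cutting before an occurrence of $q_0$ beyond all the errors, we get $\gamma=w\delta$ with $w\in\mu$ and $\delta\in K$. We use the notation $r_i,u_i,v_i$ for $\delta$. As $(0,0)$ is an $\alpha_\delta$-edge, (\ref{list}) gives $1\leq i_0<i_1<\ldots$ with $u_{i_m}=v_{i_m}=0$ for each $m$. Then $wr_0\ldots r_{i_0-1}$ is in $\mu$, and each $r_{i_m}\ldots r_{i_{m+1}-1}$ is in $\pi$ by (\ref{cut}).\ec

The two claims give
$$L^\infty=(R^\infty\setminus K)\cup\{\gamma\in K\mid\alpha_\gamma\in B_{v_\gamma}\}.$$
The last set is a $\bG$ subset of $K$, by (\ref{glue}) applied to $O_v:=\{\gamma\in K\mid v_\gamma=v\}$ and $D_v:=\{\gamma\in K\mid\alpha_\gamma\in B_v\}$. As $K$ and $R^\infty\setminus K$ are in $\bP_2\subseteq\bG$, the set $L^\infty$ is in $\bG$.\medskip

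Finally, choose $v$ such that $B_v$ is $\bG$-complete. For $\alpha\in 2^\om$, let $g(\alpha)\in K$ be the computation of $\mathcal{M}$ which starts from $(q_0,\lambda,0,v,0,\ldots,0)$ and successively chooses the bits $\alpha(0),\alpha(1),\ldots$ The map $g$ is continuous, $\alpha_{g(\alpha)}=\alpha$ and $v_{g(\alpha)}=v$. By Claim 1, $B_v=g^{-1}(L^\infty)$, so that $L^\infty$ is $\bG$-complete.\ep

\noindent{\bf Remark.} The alphabet can be reduced to $2$ by replacing the letters with distinct binary words of the same length. This preserves the one-counter languages, and maps $\Si^\om$ homeomorphically onto a closed subset of $2^\om$.\medskip

\noindent{\bf Proof of Theorem \ref{main}.(a).} If $n\geq 2$, then we apply Propositions \ref{system} and \ref{power} to $\bP_n$. Both are effective. If $n=1$, then we take $P_1:=\{\zero\}$ over the alphabet $2$, whose $\om$-power is a singleton.\ep

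\section{$\bS_n$-complete $\om$-powers}\indent

Only $\bS_1$ and $\bS_2$ escape Proposition \ref{power}. The language $S_1$ below is taken from \cite{FL09}, and $S_2$ is a variant of the example given there. We include the proofs.

\begin{lem}\label{s1}
Let $S_1$ be the regular language of the nonempty binary words which are not of the form $\one\zero^m$, $m\in\om$. Then $S_1^\infty=2^\om\setminus\{\one\zero\zero\ldots\}$, which is $\bS_1$-complete.
\end{lem}

\proo No prefix of $\one\zero\zero\ldots$ is in $S_1$. Any other sequence with finitely many $\one$'s is of the form $w\zero\zero\ldots$ with $w\in S_1$, and $\zero\in S_1$. A sequence with infinitely many $\one$'s can be cut into pieces containing two $\one$'s each.\ep

\noindent{\bf Notation.} The {\bf height} $h(w)$ of $w\in 2^{<\om}$ is its number of $\one$'s minus its number of $\zero$'s. A finite or infinite word is {\bf nonnegative} if none of its finite prefixes has a negative height. Let $S_2$ be the set of the nonnegative finite words which have height at least $2$, or have a nonempty prefix of height $0$. An automaton keeping the height in its counter accepts $S_2$.

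\begin{lem}\label{s2}
The set $S_2^\infty$ is $\bS_2$-complete.
\end{lem}

\proo Let us show that $\alpha\in S_2^\infty$ if and only if $\alpha$ is nonnegative and
$$h(\alpha|i)=0\mbox{ for some }i\geq 1,\quad\mbox{or}\quad h(\alpha|i)\geq 2\mbox{ for all large }i.$$
If $\alpha=w_0w_1\ldots$ with $w_i\in S_2$, then $\alpha$ and $w_1w_2\ldots$ are nonnegative, and the condition follows from $w_0\in S_2$.\medskip

Conversely, assume that the condition holds. Then all the long enough prefixes of $\alpha$ are in $S_2$. The set $I:=\{i\mid\forall j\geq i~~h(\alpha|j)\geq h(\alpha|i)\}$ is infinite, since $h(\alpha|i)$ has a minimum on each final segment of $\om$. On $I$ the height is non-decreasing, hence eventually constant or unbounded. So we can find $i_0<i_1<\ldots$ in $I$ such that $\alpha|i_0\in S_2$ and the differences $h(\alpha|i_{m+1})-h(\alpha|i_m)$ are all $0$, or all at least $2$. The pieces of $\alpha$ between these positions are nonnegative, and thus in $S_2$.\medskip

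This shows that $S_2^\infty$ is $\bS_2$. Now map $\beta\in 2^\om$ to $\one\one w_0w_1\ldots$, where $w_i:=\one\zero$ if $\beta(i)=\zero$, and $w_i:=\zero\one$ otherwise. This map is continuous, and the image of $\beta$ is in $S_2^\infty$ exactly when $\beta$ has finitely many $\one$'s.\ep

\noindent{\bf Proof of Theorem \ref{main}.(b).} If $n\geq 3$, then $\bP_2\subseteq\bS_n$, and we apply Propositions \ref{system} and \ref{power} to $\bS_n$. If $n\leq 2$, then we apply Lemmas \ref{s1} and \ref{s2}.\ep

\section{Complete $\om$-powers of recursive rank}\indent

Proposition \ref{power} does not require the rank to be finite. To go further, we only have to change the tree used in Section 4.

\begin{thm}
Let $\xi\geq 1$ be a recursive ordinal, and $\bG$ be $\bS_\xi$ or $\bP_\xi$. Then some one-counter language has a $\bG$-complete $\om$-power.
\end{thm}

\proo By Theorem \ref{main} and Proposition \ref{power}, it is enough to find a $\bG$-system when $\xi$ is infinite. We code the ordinals $\eta\leq\xi$ by means of a recursive well-ordering of $\om$ of type $\xi+1$, and fix a recursive sequence $(\eta_i)_{i\in\om}$ in which each of them occurs infinitely often. We define a tree $T$, and a rank $\rho(t)$ for each node $t$, starting from $\rho(\lambda):=\xi$. A node of rank $0$ is a leaf. Any other node $t$ has the children $ti$, $i\in\om$, with $\rho(ti):=\eta_i$ if $\eta_i<\rho(t)$, and $\rho(ti):=0$ otherwise. The tree $T$ and its set of leaves are recursive, and the rank decreases strictly along the branches.\medskip

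We define the types of the nodes and the sets $A_t$ as in the proof of Proposition \ref{system}, the root being a $\cup$-node exactly when $\bG=\bS_\xi$. By induction on the rank, $A_t$ is clopen at a leaf, $\bS_{\rho(t)}$ at a $\cup$-node, and $\bP_{\rho(t)}$ at a $\cap$-node. So every $A_t$ is in $\bG$.\medskip

Any $\bG$ set $E\subseteq Y^\om$ can still be unfolded along $T$. Indeed, a $\bS_{\rho(t)}$ set $E_t$ placed at a $\cup$-node $t$ is a countable union of sets, each of which is clopen or $\bP_\eta$ for some $1\leq\eta<\rho(t)$. Every $\eta<\rho(t)$ is the rank of infinitely many children of $t$. So we can place these sets at distinct children of the corresponding ranks (rank $0$ for the clopen ones), and $\emptyset$ at the remaining children. The case of a $\cap$-node is dual. The rest of the proof of Proposition \ref{system} applies word for word, the inductions being on the rank.\ep

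\end{document}
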